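\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\epsilon}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sH}{\mathsf{H}}
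\newcommand{\sK}{\mathsf{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\corad}{corad}
\DeclareMathOperator{\Gal}{Gal}

\title{Noetherian Hopf algebras with commutative fusion rules are affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a noetherian Hopf algebra over a field of characteristic
zero is finitely generated as an algebra if the Grothendieck ring of its
finite-dimensional comodules is commutative. This answers the affineness
question of Wu and Zhang for such Hopf algebras, with no assumption on
growth, on free subalgebras or on flatness over Hopf subalgebras. The
proof rests on a Nullstellensatz for commuting characters, which holds in
every noetherian Hopf algebra of characteristic zero and is derived from
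periodic cyclic homology.
\end{abstract}
\maketitle

\section*{Introduction}

In this paper $\kk$ denotes a field of characteristic zero, and all
algebras, coalgebras and tensor products are taken over $\kk$. An
\emph{affine} algebra is a finitely generated one. Unless we say
otherwise, a \emph{comodule} is a finite-dimensional right comodule.
Our general reference for Hopf algebras is \cite{Mo93}.

\subsection{Motivation and background}
Molnar showed in 1975 that a commutative Hopf algebra is affine as soon
as it is noetherian \cite{Mo75}. Wu and Zhang asked whether
commutativity is needed \cite[Question 5.1]{WZ03}.

\begin{question}\label{que:WZ}
Must a noetherian Hopf algebra be affine?
\end{question}

The question has been repeated in the surveys \cite{Br07,Go13,BGi14},
and the positive answers obtained so far are mainly of two kinds. Those
of the first kind restrict the size of the algebra. Huang, Tang, Wang
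and Zhang proved that a noetherian Hopf algebra is affine if it has no
free subalgebra on two generators \cite[Theorem 0.2]{HTWZ26}, which
settles the PI case and the case of finite Gelfand--Kirillov dimension.
Their hypothesis provides common denominators in an affine subalgebra.
Those of the second kind restrict the coradical. Noetherian pointed
Hopf algebras are affine; see \cite{GZ17} and the introduction of
\cite{JZ26}. Jia and Y.~Zhang reduced Question~\ref{que:WZ} to the
affineness of the subalgebra generated by the coradical, and answered it
when that subalgebra is commutative or is equal to the coradical
\cite{JZ26}. Their answers use faithful flatness over Hopf subalgebras.

Neither common denominators nor faithful flatness is known to be
available in general. We use a different consequence of the ascending
chain condition, namely the finite generation of left ideals generated
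by characters of comodules.

\subsection{Main results}
By a theorem of Sciandra, a left or right noetherian Hopf algebra has
bijective antipode and is noetherian on both sides
\cite[Theorem 6.1 and Corollary 6.2]{Sc26}. Let $\Gr(H)$ be the
Grothendieck ring of the comodules of a bialgebra $H$. We say that two
comodules $V$ and $W$ \emph{commute} if their classes commute in
$\Gr(H)$, that is, if $V\otimes W$ and $W\otimes V$ have the same
composition factors, counted with multiplicity. These two comodules need
not be isomorphic or semisimple. If $\Gr(H)$ is commutative, then $H$ has
\emph{commutative fusion rules}.

\begin{theorem}\label{thm:main}
Every noetherian Hopf algebra with commutative fusion rules is affine.
\end{theorem}

The fusion rules are commutative for all coquasitriangular Hopf
algebras, for all Hopf algebras whose coradical generates a commutative
subalgebra, and for Hopf algebras of matrix coefficients of quantum
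affine algebras \cite{FR99}. The last family shows that finite
generation of the augmentation ideal cannot replace the noetherian
hypothesis (Example~\ref{ex:affine}).

Theorem~\ref{thm:main} comes from a statement about arbitrary noetherian
Hopf algebras. We write $\cf(V)$ for the coefficient coalgebra of a
comodule $V$, and $S$ for the antipode.

\begin{theorem}\label{thm:family}
Let $H$ be a noetherian Hopf algebra and $\cF$ a set of pairwise
commuting nonzero comodules. There are $W_1,\dots,W_r\in\cF$ with the
following property. If $A$ is the subalgebra generated by
$\cf(W_1),\dots,\cf(W_r)$, then $\cf(L)\subseteq AS(A)$ for every
composition factor $L$ of every member of $\cF$.
\end{theorem}

This allows us to treat several kinds of noncommutative fusion rules as
well.

\begin{corollary}\label{cor:cases}
A noetherian Hopf algebra $H$ is affine in each of the following cases.
\begin{enumerate}
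\item Every infinite set of pairwise nonisomorphic simple comodules has
two distinct members that commute.
\item Every simple comodule is a composition factor of a comodule whose
class is central in $\Gr(H)$.
\item The algebra $H=\bigoplus_{\gamma\in\Gamma}H_\gamma$ is graded by a
group, every $H_\gamma$ is a subcoalgebra, and $H_1$ has commutative
fusion rules.
\end{enumerate}
\end{corollary}

The main tool is a Nullstellensatz for the subalgebra $R(H)$ of $H$
spanned by the characters of comodules. We do not know in general that
$R(H)$ is a module direct summand of $H$, or that $H$ is flat over it.
The next theorem serves as a substitute.

\begin{theorem}\label{thm:null}
Let $H$ be a noetherian Hopf algebra, and let $a_1,\dots,a_r,b$ be
pairwise commuting elements of $R(H)$. If $b\in\sum_iHa_i$, then
$b^m\in\sum_iR(H)a_i$ for some $m\geq1$.
\end{theorem}

We do not settle Question~\ref{que:WZ} in full. Both the commutativity
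assumptions and the assumption on the characteristic are essential to
our arguments; see Section~\ref{sec:comments}.

\subsection{Strategy of the proof}
Let $\chi_V$ denote the character of $V$, and suppose that $H$ is as in
Theorem~\ref{thm:main}. The left ideal generated by all the elements
$b_X=\chi_X-\dim X$ is generated by finitely many of them, say
$a_i=b_{W_i}$ for $1\leq i\leq r$. With $A$ as in
Theorem~\ref{thm:family}, we argue in four steps:
\begin{equation}\label{E0.5.1}\tag{E0.5.1}
\begin{array}{r@{\;\;}c@{\;\;}l}
b_X\in\sum_iHa_i
&\xRightarrow{\ \text{Lemma~\ref{lem:koszul}}\ }
&\text{$b_X$ is nilpotent on the Koszul homology of $H$}\\[3pt]
&\xRightarrow{\ \text{Proposition~\ref{pro:descent}}\ }
&\text{a power of $b_X$ lies in $\sum_iR(H)a_i$}\\[3pt]
&\xRightarrow{\ \text{Lemma~\ref{lem:harmonic}}\ }
&\text{the coradical of $H$ lies in $AS(A)$}\\[3pt]
&\xRightarrow{\ \text{Lemma~\ref{lem:corad}}\ }
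&\text{$H$ is affine.}
\end{array}
\end{equation}

Step 1 is a fact about commuting endomorphisms of a noetherian module.
Step 2 moves the relation from $H$ into the Grothendieck ring. It uses
the cyclic complex of the coalgebra $H$, whose terms are free
$H$-modules and whose periodic cohomology is $R(H)$ by a theorem of
Goodwillie \cite{Gw85}. Step 3 exploits the positivity of the fusion
rules: a simple subcoalgebra outside $AS(A)$ would produce a bounded
harmonic function which violates the relation. Step 4 is the reduction
of Jia and Y.~Zhang, for which we give a short proof.

Steps 1 and 2 occupy Sections~\ref{sec:koszul} and~\ref{sec:main}, and
the last two steps are in Section~\ref{sec:completion}.
Section~\ref{sec:comments} discusses the hypotheses and what remains
open.

\section{Characters and Koszul homology}\label{sec:koszul}

Let $H$ be a Hopf algebra with coproduct $\Delta$ and counit $\eps$. For
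a subalgebra $B$ we put $B^+=B\cap\ker\eps$, and $\corad(C)$ denotes the
coradical of a coalgebra $C$.

\begin{definition}
Let $V$ be a comodule with basis $v_1,\dots,v_n$ and coaction
$v_j\mapsto\sum_iv_i\otimes u_{ij}$. The \emph{coefficient coalgebra}
$\cf(V)$ is the span of the $u_{ij}$, and the \emph{character} of $V$ is
$\chi_V=\sum_iu_{ii}$. The \emph{character ring} $R(H)$ is the span of
all characters.
\end{definition}

Characters are additive on short exact sequences, and we have
$\chi_{V\otimes W}=\chi_V\chi_W$ and $\eps(\chi_V)=\dim V$. Moreover
$\cf(V\otimes W)=\cf(V)\cf(W)$, and $\cf(L)\subseteq\cf(V)$ for every
subquotient $L$ of $V$. Let $\overline\kk$ be an algebraic closure of
$\kk$. A bar will denote extension of scalars to $\overline\kk$.

\begin{lemma}\label{lem:char}
Let $H$ be a Hopf algebra.
\begin{enumerate}
\item The rule $[V]\mapsto\chi_V$ defines an isomorphism of algebras
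$\kk\otimes_\ZZ\Gr(H)\to R(H)$.
\item The subalgebra $R(H)$ of $R(\overline H)$ is a direct summand as a
right $R(H)$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map is a surjective algebra homomorphism. The characters of
nonisomorphic simple comodules lie in distinct simple subcoalgebras, and
they are nonzero because $\eps(\chi_L)=\dim L\neq0$ in $\kk$. Hence they
are linearly independent.

(2) The group $\Gal(\overline\kk/\kk)$ acts on $\overline H$. Applying
its elements to the matrices $(u_{ij})$, we get an action on
$\Gr(\overline H)$ by ring automorphisms which permutes the classes of
simple comodules. If $L$ is a simple $H$-comodule, then
$\overline\kk\otimes\cf(L)^*$ is a finite product of matrix algebras,
permuted transitively by the Galois group. The coalgebras
$\overline{\cf(L)}$ span the coradical of $\overline H$. Thus the orbits
of simple $\overline H$-comodules are finite, and the classes
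$[\overline L]$ are positive multiples of the orbit sums, one for each
orbit. It follows that $\QQ\otimes_\ZZ\Gr(H)$ is the fixed ring of
$\QQ\otimes_\ZZ\Gr(\overline H)$. Averaging over orbits is a projection
onto the fixed ring which is linear over that ring. Now tensor this
projection with a $\kk$-linear projection $\overline\kk\to\kk$ and use
part (1).
\end{proof}

Let $\ba=(a_1,\dots,a_r)$ be commuting endomorphisms of a vector space
$M$, written on the right. We denote the Koszul complex by
$\sK(\ba;M)$ and its homology by $\sH_j(\ba;M)$. Thus
$\sK_j(\ba;M)=M\otimes\bigwedge^j\kk^r$ for $0\leq j\leq r$, and
$\sH_0(\ba;M)=M/\sum_iMa_i$.

The following lemma is the first step in \eqref{E0.5.1}. It is a variant
of the familiar fact that, for a finitely generated module over a
commutative noetherian ring, all Koszul homology is supported on the
support of $\sH_0$.

\begin{lemma}\label{lem:koszul}
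Let $M$ be a noetherian left module over an algebra $\Lambda$, and let
$a_1,\dots,a_r,b$ be pairwise commuting endomorphisms of $M$. If $b$ is
nilpotent on $\sH_0(\ba;M)$, then $b$ is nilpotent on $\sH_j(\ba;M)$ for
all $j$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put
$\ba'=(a_1,\dots,a_{r-1})$ and $a=a_r$. Consider noetherian
$\Lambda$-modules $N$ equipped with commuting endomorphisms
$a_1,\dots,a_{r-1},b$, and maps compatible with these endomorphisms. Call
$N$ \emph{small} if $b$ is nilpotent on $\sH_0(\ba';N)$. By the induction
hypothesis, $b$ is then nilpotent on every $\sH_j(\ba';N)$. Quotients and
extensions of small modules are small, because $\sH_0$ is right exact. A
submodule $N'$ of a small module $N$ is also small, in view of the exact
sequence
\[
\sH_1(\ba';N/N')\longrightarrow\sH_0(\ba';N')\longrightarrow\sH_0(\ba';N).
\]

By assumption $M/Ma$ is small. Each $Ma^i/Ma^{i+1}$ is a quotient of
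$M/Ma$, so $M/Ma^n$ is small for every $n$. Since $M$ is noetherian, we
may choose $n$ with $\ker a^n=\ker a^{n+1}$. Then $\ker a\cap Ma^n=0$.
Hence $\ker a$ embeds in $M/Ma^n$ and is small.

The complex $\sK(\ba;M)$ is obtained by applying $\sK(\ba';-)$ to the
complex $M\xrightarrow{a}M$, whose homology is $\ker a$ in degree one and
$M/Ma$ in degree zero. This gives exact sequences
\[
\sH_{j-1}(\ba';\ker a)\longrightarrow\sH_j(\ba;M)
\longrightarrow\sH_j(\ba';M/Ma)
\]
compatible with $b$. As $b$ is nilpotent on both outer terms, it is
nilpotent on the middle one.
\end{proof}

\section{The main step of the proof}\label{sec:main}

This section contains the second step in \eqref{E0.5.1}. To see why
higher Koszul homology is relevant, suppose that $b=\sum_ih_ia_i$ with
$a_i,b\in R(H)$ and $h_i\in H$. Characters are cocommutative elements, so
\[
\sum_i\bigl(\Delta(h_i)-\Delta^{\mathrm{op}}(h_i)\bigr)\Delta(a_i)=0 .
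\]
Thus the failure of the $h_i$ to be cocommutative is a Koszul $1$-cycle
with coefficients in $H\otimes H$. The cyclic complex organizes this
obstruction and the ones which follow it.

\subsection{The cyclic complexes of a coalgebra}
Let $C$ be a coalgebra and $q\geq0$. Number the factors of
$C^{\otimes(q+1)}$ from $0$ to $q$, and let
\[
\tau(c^0\otimes c^1\otimes\dots\otimes c^q)
=c^1\otimes\dots\otimes c^q\otimes c^0 .
\]
For $0\leq i\leq q$, let
$\delta_i\colon C^{\otimes(q+1)}\to C^{\otimes(q+2)}$ apply $\Delta$ to the
$i$-th factor, and put $\delta_{q+1}=\tau\delta_0$. On $C^{\otimes(q+1)}$
define
\[
\delta=\sum_{i=0}^{q+1}(-1)^i\delta_i,\qquad
\delta'=\sum_{i=0}^{q}(-1)^i\delta_i,\qquad
\lambda=(-1)^q\tau,\qquad
\nu=\sum_{i=0}^q\lambda^i .
\]
Place $C^{\otimes(q+1)}$ in position $(p,q)$ for all $p\in\ZZ$ and
$q\geq0$. The map from position $(p,q)$ to $(p,q+1)$ is $\delta$ for even
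$p$ and $-\delta'$ for odd $p$. The map from $(p,q)$ to $(p+1,q)$ is
$1-\lambda$ for even $p$ and $\nu$ for odd $p$.

If $C$ is finite-dimensional, this array is the linear dual of the
periodic cyclic bicomplex of the algebra $C^*$ \cite[2.1.2 and
5.1.1]{Lo98}. Every coalgebra is the directed union of its
finite-dimensional subcoalgebras, so the array is always a double
complex. Let $\cP(C)$ be its total complex, formed with \emph{direct
sums}, and let $\cD(C)$ be the subcomplex given by the columns $p\geq0$.
For finite-dimensional $C$, the linear dual of $\cP(C)$ is the product
total complex which defines the periodic cyclic homology of $C^*$.

We need two classical results.

\begin{lemma}\label{lem:classical}
Let $E$ be an algebra over a field of characteristic zero.
\begin{enumerate}
\item \textup{\cite[Theorem II.5.1]{Gw85}} If $J$ is a nilpotent ideal of
$E$, then $E\to E/J$ induces an isomorphism in periodic cyclic homology.
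\item \textup{\cite[\S\S1.1--1.2]{Lo98}} The bar complex of $E$ is
acyclic. If $E$ is a finite product of matrix algebras over the base
field, then its Hochschild homology is $E/[E,E]$, concentrated in degree
zero.
\end{enumerate}
\end{lemma}

For a coalgebra $C$, let $R(C)$ be the span of the characters of its
comodules. Let $\widetilde R(C)$ be the complex with zero differential
which is $R(C)$ in every even degree and zero in odd degrees. Both
$\delta$ and $1-\lambda$ vanish on $R(C)\subseteq C$. Placing $R(C)$ in
the positions $(2j,0)$, we therefore obtain a map of complexes
\[
\iota_C\colon\widetilde R(C)\longrightarrow\cP(C),
\]
which is compatible with inclusions of coalgebras.

\begin{lemma}\label{lem:periodic}
If $\kk$ is algebraically closed, then $\iota_C$ is a quasi-isomorphism
for every coalgebra $C$.
\end{lemma}

\begin{proof}
Both complexes commute with directed unions, so we may assume that $C$
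is finite-dimensional. Let $C'=\corad(C)$. Then $R(C')=R(C)$, and
$C^*\to C'^*$ is surjective with nilpotent kernel. By
Lemma~\ref{lem:classical}(1), the dual of $\cP(C')\to\cP(C)$ is a
quasi-isomorphism, and hence so is the map itself. We may thus assume
that $C^*$ is a finite product of matrix algebras.

By Lemma~\ref{lem:classical}(2), the odd columns are now acyclic, and
the cohomology of each even column is $(C^*/[C^*,C^*])^*=R(C)$, in degree
$q=0$. So $\iota_C$ is a quasi-isomorphism on each column. It is then a
quasi-isomorphism on the total complexes of the columns $p\geq p_0$, for
each $p_0$, because only finitely many of these columns contribute to a
given degree. Take the union over $p_0$.
\end{proof}

Now let $H$ be a Hopf algebra. We make $H^{\otimes(q+1)}$ a right
$H$-module through the iterated coproduct
$\Delta^{(q)}\colon H\to H^{\otimes(q+1)}$.

\begin{lemma}\label{lem:module}
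The following hold.
\begin{enumerate}
\item Each $H^{\otimes(q+1)}$ is a free right $H$-module.
\item The differentials of $\cP(H)$ and the map $\iota_H$ are right
$R(H)$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a right $H$-module $M$, the map
$m\otimes h\mapsto\sum mh_1\otimes h_2$ is an isomorphism from the free
module $M\otimes H$ to $M\otimes H$ with the diagonal action. Its inverse
is $m\otimes h\mapsto\sum mS(h_1)\otimes h_2$. Take $M=H^{\otimes q}$.

(2) The maps $\delta_i$ and $\tau$ are algebra homomorphisms. For a
comodule $V$ we have
\[
\Delta^{(q)}(\chi_V)=\sum_{i_0,\dots,i_q}
u_{i_0i_1}\otimes u_{i_1i_2}\otimes\dots\otimes u_{i_qi_0}.
\]
This element is fixed by $\tau$, and every $\delta_i$ with
$0\leq i\leq q+1$ sends it to $\Delta^{(q+1)}(\chi_V)$. Hence $\tau$ and
the $\delta_i$ are right $R(H)$-linear. The assertion about $\iota_H$ is
clear.
\end{proof}

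\subsection{Descent to the character ring}
The next result needs no chain condition.

\begin{proposition}\label{pro:descent}
Let $H$ be a Hopf algebra, and let $a_1,\dots,a_r,b$ be pairwise
commuting elements of $R=R(H)$, acting on $H$ by right multiplication.
Suppose that $b^e$ annihilates $\sH_j(\ba;H)$ for all $j$. Then
$b^{e(r+1)}\in\sum_iRa_i$.
\end{proposition}

\begin{proof}
The hypothesis passes to $\overline H$, and by Lemma~\ref{lem:char}(2)
the conclusion for $\overline H$ implies the conclusion for $H$. So we
assume that $\kk$ is algebraically closed. Put $m=e(r+1)$.

For a cochain complex $E$ of right $R$-modules, let $\sK(\ba;E)$ be the
total complex of the Koszul complexes of its terms. Its component of
degree $n$ is $\bigoplus_{j=0}^r\sK_j(\ba;E^{n+j})$, and $b$ acts on it.
Since it is built from $E$ by taking $r$ successive mapping cones, the
functor $\sK(\ba;-)$ preserves quasi-isomorphisms.

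Write $\cD=\cD(H)$ and $\cP=\cP(H)$. These are complexes of right
$R$-modules by Lemma~\ref{lem:module}(2), and $\cD^s=0$ for $s<0$. Put
$T_s=\sK(\ba;\cD^{\geq s})$ for $s\geq0$. The quotient $T_s/T_{s+1}$ is a
shift of $\sK(\ba;\cD^s)$, and we obtain exact sequences
\begin{equation}\label{E2.4.1}\tag{E2.4.1}
\sH^0(T_{s+1})\longrightarrow\sH^0(T_s)\longrightarrow\sH_s(\ba;\cD^s)
\end{equation}
compatible with $b$. By Lemma~\ref{lem:module}(1), the right $R$-module
$\cD^s$ is a direct sum of copies of $H$. Therefore $b^e$ annihilates the
last term of \eqref{E2.4.1}. The complex $T_{r+1}$ vanishes in degree
zero, so descending induction on $s$ shows that $b^m$ annihilates
$\sH^0(T_0)$.

The element $1\in H=\sK_0(\ba;\cD^0)$ is a cocycle of $T_0$. Hence
$b^m=1\cdot b^m$ is a coboundary in $T_0$, and so in the larger complex
$\sK(\ba;\cP)$. By Lemmas~\ref{lem:periodic} and~\ref{lem:module}(2), the
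map
\[
\sK(\ba;\widetilde R(H))\longrightarrow\sK(\ba;\cP)
\]
induced by $\iota_H$ is a quasi-isomorphism. Its source is the direct sum
of the even shifts of $\sK(\ba;R)$, and our coboundary is the image of
$b^m\in\sK_0(\ba;R)$ in the unshifted summand. Consequently $b^m$ is zero
in $\sH_0(\ba;R)=R/\sum_iRa_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
The right multiplications by $a_1,\dots,a_r,b$ are commuting
endomorphisms of the noetherian left module $H$. As
$Hb\subseteq\sum_iHa_i$, the element $b$ annihilates $\sH_0(\ba;H)$. Apply
Lemma~\ref{lem:koszul} and then Proposition~\ref{pro:descent}.
\end{proof}

\section{Completion of the proof and consequences}\label{sec:completion}

Suppose that $S$ is bijective. The dual space of a comodule $V$ then
carries two comodule structures $V^*$ and ${}^*V$, defined by $S$ and
$S^{-1}$ respectively. The canonical maps
\[
V^*\otimes V\to\kk,\qquad \kk\to V\otimes V^*,\qquad
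\kk\to{}^*V\otimes V
\]
are colinear, and $\cf(V^*)=S(\cf(V))$.

\subsection{A bounded harmonic function}
We turn to the third step in \eqref{E0.5.1}. The argument is in the
spirit of the Choquet--Deny theorem \cite{CD60} and of the theory of
random walks on fusion algebras \cite{HI98}. Since our comodules need not
be semisimple, Frobenius reciprocity does not hold for composition
multiplicities. The following weak form of it will be enough.

\begin{lemma}\label{lem:reciprocity}
Let $H$ be a Hopf algebra with bijective antipode, let $L$ and $M$ be
simple comodules, and let $Y$ be a nonzero quotient of $L\otimes M$. Then
\[
\cf(L)\subseteq\cf(Y)\,S(\cf(M))\qquad\text{and}\qquad
\dim Y\geq\frac{\dim M}{\dim L}.
\]
\end{lemma}

\begin{proof}
The quotient map gives nonzero colinear maps
\[
L\to L\otimes M\otimes M^*\to Y\otimes M^*
\qquad\text{and}\qquad
M\to{}^*L\otimes L\otimes M\to{}^*L\otimes Y .
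\]
Both are injective, since $L$ and $M$ are simple.
\end{proof}

\begin{lemma}\label{lem:harmonic}
Let $H$ be a Hopf algebra with bijective antipode. Let $W_1,\dots,W_r$ be
pairwise commuting nonzero comodules, and let $A$ be the subalgebra
generated by their coefficient coalgebras. Suppose that $X$ is a nonzero
comodule such that
\begin{equation}\label{E3.2.1}\tag{E3.2.1}
([X]-\dim X)^m\in\sum_{i=1}^r\bigl(\QQ\otimes_\ZZ\Gr(H)\bigr)
\,([W_i]-\dim W_i)
\end{equation}
for some $m\geq1$. Then $\cf(L)\subseteq AS(A)$ for every composition
factor $L$ of $X$.
\end{lemma}

\begin{proof}
Put $d_i=\dim W_i$. For $\bn=(n_1,\dots,n_r)\in\ZZ_{\geq0}^r$ let
$U_\bn=W_1^{\otimes n_1}\otimes\dots\otimes W_r^{\otimes n_r}$. If $\be_i$
denotes the $i$-th standard basis vector, then
\begin{equation}\label{E3.2.2}\tag{E3.2.2}
[U_\bn][W_i]=[U_{\bn+\be_i}]=[W_i][U_\bn].
\end{equation}
Let $\cT$ be the class of simple comodules which occur as composition
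factors of some $U_\bn$. Their coefficient coalgebras lie in $A$. For a
comodule $V$, let $f(V)$ be the sum of the dimensions of those
composition factors of $V$ which belong to $\cT$, counted with
multiplicity. Define
\[
h_\bn(V)=\frac{f(V\otimes U_\bn)}{\dim U_\bn}.
\]
Then $h_\bn$ is additive on short exact sequences, $h_\bn(\kk)=1$, and
$0\leq h_\bn(V)\leq\dim V$.

If $M\in\cT$, then all composition factors of $M\otimes W_i$ lie in $\cT$
by \eqref{E3.2.2}. Hence $f(V\otimes W_i)\geq d_if(V)$ for every $V$.
Together with \eqref{E3.2.2}, this yields
\[
h_{\bn+\be_i}(V)\geq h_\bn(V)\qquad\text{and}\qquad
h_\bn(V\otimes W_i)=d_i\,h_{\bn+\be_i}(V).
\]
So $h_\bn(V)$ increases to a limit $h(V)$ as all the $n_i$ tend to
infinity. The function $h$ extends to a $\QQ$-linear map
$\QQ\otimes_\ZZ\Gr(H)\to\mathbb{R}$, and it satisfies
\[
h(\kk)=1,\qquad 0\leq h(V)\leq\dim V,\qquad h(V\otimes W_i)=d_i\,h(V).
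\]
In particular, $h$ vanishes on the left ideal in \eqref{E3.2.1}.

Put $d=\dim X$ and $s_j=d^{-j}h(X^{\otimes j})$, so that
$0\leq s_j\leq1$. By \eqref{E3.2.1}, $h$ vanishes on $[X]^j([X]-d)^m$ for
all $j\geq0$. In other words, the $m$-th difference of the sequence
$(s_j)$ is zero. Thus $s_j$ is a polynomial in $j$, and being bounded it
is constant. From $s_1=s_0=1$ we get $h(X)=\dim X$. Since $h$ is additive
and is bounded above by the dimension, it follows that
\begin{equation}\label{E3.2.3}\tag{E3.2.3}
h(L)=\dim L\quad\text{for every composition factor $L$ of $X$.}
\end{equation}

Now let $L$ be a simple comodule with $\cf(L)\not\subseteq AS(A)$. For
$M\in\cT$, choose a simple quotient $Y$ of $L\otimes M$. By
Lemma~\ref{lem:reciprocity}, we have $Y\notin\cT$ and
$\dim Y\geq\dim M/\dim L$. Therefore
\[
f(L\otimes M)\leq\Bigl(\dim L-\frac1{\dim L}\Bigr)\dim M .
\]
Summing over the composition factors $M$ of $U_\bn$ and passing to the
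limit, we find that $h(L)\leq\dim L-1/\dim L$. By \eqref{E3.2.3}, $L$ is
not a composition factor of $X$.
\end{proof}

\subsection{The final step}
For noetherian Hopf algebras, part (2) of the next lemma is essentially
\cite[Theorem B]{JZ26}. The freeness statement behind part (1) goes back
to Radford \cite{Ra77}.

\begin{lemma}\label{lem:corad}
Let $H$ be a Hopf algebra.
\begin{enumerate}
\item If $B$ is a Hopf subalgebra with $\corad(H)\subseteq B$ and
$HB^+=H^+$, then $B=H$.
\item Suppose that $S$ is bijective, that $H^+$ is a finitely generated
left ideal, and that $\corad(H)$ lies in an affine subalgebra. Then $H$
is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By a relative Hopf module we mean a right $B$-module $N$ which is
also a right $H$-comodule, of any dimension, such that the coaction sends
$nb$ to $\sum n_0b_1\otimes n_1b_2$. If $N\neq0$, choose a simple
subcomodule $L$ of $N$. As $\cf(L)\subseteq B$, the relative Hopf
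submodule $LB$ is an ordinary Hopf module over $B$. It is therefore a
nonzero free $B$-module \cite[Theorem 1.9.4]{Mo93}. By transfinite
induction, $N$ is the union of a continuous chain of submodules with free
successive quotients, and so $N$ is free over $B$.

This applies to $N=H/B$. Since $N/NB^+=H/(B+HB^+)=0$, we get $N=0$.

(2) Choose a finite-dimensional subcoalgebra containing generators of
the given affine subalgebra and generators of the left ideal $H^+$. It
generates an affine subbialgebra $B$ with $\corad(B)=\corad(H)$ and
$HB^+=H^+$. The antipode maps $\corad(H)$ onto itself, so the inclusion
$\corad(B)\to B$ is convolution invertible. By Takeuchi's lemma
\cite[Lemma 5.2.10]{Mo93}, the identity map of $B$ is convolution
invertible too. Thus $B$ is a Hopf subalgebra, and $B=H$ by part (1).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
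The antipode is bijective by \cite[Theorem 6.1]{Sc26}. Choose
$W_1,\dots,W_r\in\cF$ such that the elements $a_i=\chi_{W_i}-\dim W_i$
generate the left ideal $\sum_{X\in\cF}H(\chi_X-\dim X)$. Let $X\in\cF$.
By Theorem~\ref{thm:null}, some power of $\chi_X-\dim X$ lies in
$\sum_iR(H)a_i$. We identify $R(H)$ with $\kk\otimes_\ZZ\Gr(H)$ by
Lemma~\ref{lem:char}(1) and apply a $\QQ$-linear projection $\kk\to\QQ$
to the coefficients. This gives \eqref{E3.2.1}, and
Lemma~\ref{lem:harmonic} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:family} to a set of representatives of the simple
comodules. Then $\corad(H)\subseteq AS(A)$ with $A$ affine. The subalgebra
generated by $A$ and $S(A)$ is affine, so Lemma~\ref{lem:corad}(2)
applies.
\end{proof}

\subsection{Consequences}
Several commuting families can be used at once, and group-like elements
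can be added freely.

\begin{proposition}\label{pro:several}
Let $H$ be a noetherian Hopf algebra, and let each of
$\cF_1,\dots,\cF_t$ be a set of pairwise commuting nonzero comodules.
Suppose that every simple comodule is a composition factor of a tensor
product whose factors are one-dimensional or belong to
$\cF_1\cup\dots\cup\cF_t$. Then $H$ is affine.
\end{proposition}

\begin{proof}
We first check that the group $G$ of group-like elements is finitely
generated. Right multiplication by $g\in G$ preserves the coradical
filtration. Each factor of this filtration is a semisimple comodule,
possibly of infinite dimension, and $g$ carries its $L$-isotypic
component onto its $(L\otimes\kk g)$-isotypic component. If
$L\otimes\kk g\cong L$, then $\kk g$ embeds in ${}^*L\otimes L$, so the
stabilizer of $L$ in $G$ is finite. Each factor is therefore a direct sum
of right $\kk G$-modules induced from finite subgroups, and it is
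projective by Maschke's theorem. As $\kk G$ is a direct summand of
$\corad(H)$, it is a direct summand of the right $\kk G$-module $H$. Hence
$HI\cap\kk G=I$ for every left ideal $I$ of $\kk G$. So $\kk G$ is
noetherian, and $G$ is finitely generated.

By Theorem~\ref{thm:family}, there is now an affine subalgebra $B$ which
contains $G$ and the coefficient coalgebras of all composition factors
of members of the $\cF_i$. Any composition factor of
$X_1\otimes\dots\otimes X_n$ is a composition factor of
$L_1\otimes\dots\otimes L_n$ for suitable composition factors $L_j$ of
$X_j$. Thus $\corad(H)\subseteq B$, and we use Lemma~\ref{lem:corad}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
(1) Suppose that $H$ is not affine. By Lemma~\ref{lem:corad}(2), we can
choose simple comodules $L_1,L_2,\dots$ such that $\cf(L_n)$ is not
contained in the subalgebra generated by the $\cf(L_i)$ and $S(\cf(L_i))$
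with $i<n$. By the hypothesis and Ramsey's theorem, infinitely many of the
$L_n$ commute pairwise. This contradicts Theorem~\ref{thm:family}.

(2) Apply Proposition~\ref{pro:several} to the nonzero comodules with
central class.

(3) Every comodule is a direct sum of homogeneous ones, and degrees
multiply under tensor products. If $U$ has degree $\gamma$, then $U^*$
has degree $\gamma^{-1}$, because the pairing $U^*\otimes U\to\kk$ is
colinear and nondegenerate. So the support of the grading is a subgroup,
and we may assume that it is $\Gamma$. The rule $x\mapsto\eps(x)\gamma$ for
$x\in H_\gamma$ defines a surjective algebra map $H\to\kk\Gamma$. Hence
$\Gamma$ is finitely generated. Choose nonzero homogeneous comodules
$V_1,\dots,V_s$ whose degrees generate $\Gamma$ as a monoid.

Given a simple comodule $L$, let $U$ be a tensor product of copies of the
$V_i$ with the same degree as $L$. Then $L$ is a quotient of
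$(L\otimes U^*)\otimes U$, and $L\otimes U^*$ is an $H_1$-comodule. Apply
Proposition~\ref{pro:several} to the nonzero $H_1$-comodules and the sets
$\{V_1\},\dots,\{V_s\}$.
\end{proof}

We also obtain information on the character ring and on Hopf
subalgebras. Here a Hopf subalgebra $K$ is only required to satisfy
$S(K)\subseteq K$, and it is not assumed to be noetherian.

\begin{corollary}\label{cor:sub}
Let $H$ be a noetherian Hopf algebra with commutative fusion rules.
\begin{enumerate}
\item Every radical ideal $I$ of $R(H)$ satisfies $HI\cap R(H)=I$. In
particular, $\operatorname{Spec}R(H)$ is a noetherian topological space.
\item The coradical of any Hopf subalgebra of $H$ generates an affine
algebra.
\item Every Hopf subalgebra of $H$ has bijective antipode.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) This is immediate from Theorem~\ref{thm:null}.

(2) Let $K$ be a Hopf subalgebra, and apply Theorem~\ref{thm:family} to
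the simple $K$-comodules. The coalgebras $\cf(W_i)$ and $S(\cf(W_i))$ are
simple subcoalgebras of $K$, and the algebra which they generate contains
$\corad(K)$.

(3) For a Hopf subalgebra $K$, put $K'=\bigcup_{n\geq0}S^{-n}(K)$. By
part (2), $\corad(K')\subseteq S^{-n}(K)$ for some $n$. Since $S$ maps
$\corad(K')$ onto itself, applying $S^{n+1}$ gives
$\corad(K)\subseteq\corad(K')\subseteq S(K)$. For $x\in K$ we have
$x-\eps(x)=-\sum x_1\bigl(S(x_2)-\eps(x_2)\bigr)$, so $K\,S(K)^+=K^+$. By
Lemma~\ref{lem:corad}(1), $S(K)=K$.
\end{proof}

\section{Comments, examples and questions}\label{sec:comments}

\subsection{The role of the hypotheses}
Our first example explains why we do not look for common denominators.
It gives a negative answer to \cite[Question 2.7]{HTWZ26}.

\begin{example}
As recalled in \cite[Example 4.1]{HTWZ26}, there is a polycyclic group
containing elements $x,y$ which freely generate a free semigroup. Let
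$\Gamma$ be the subgroup generated by $x$ and $y$. Then $H=\kk\Gamma$ is
noetherian, and $A=\kk\langle x,y\rangle$ is an affine subbialgebra with
$HA^+=H^+$. So $A$ is epimorphic in the sense of \cite{HTWZ26}, by
\cite[Lemma 1.2]{HTWZ26}. If $a\in A$ satisfies $ax^{-1},ay^{-1}\in A$,
then $a\in Ax\cap Ay=0$. Hence $A$ is not pseudo-birational.
\end{example}

The second example shows that the left ideals generated by characters
carry information which the augmentation ideal does not.

\begin{example}\label{ex:affine}
Let $\kk=\mathbb{C}$, let $q\in\mathbb{C}^\times$ be not a root of unity,
and let $V(z)$, for $z\in\mathbb{C}^\times$, be the two-dimensional
evaluation modules of $U=U_q(\widehat{\mathfrak{sl}}_2)$. The two duals of
$V(z)$ are $V(zq^{2})$ and $V(zq^{-2})$ \cite{CP91}. Let $C_n$ be the span
of the matrix coefficients of $V_n=V(q^{2n})$, and let $H$ be the
subalgebra of the finite dual $U^\circ$ generated by all $C_n$ with
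$n\in\ZZ$. The antipode shifts the index of $C_n$ by one. Thus $H$ is a
Hopf algebra with bijective antipode, generated by the $S^n(C_0)$ with
$n\in\ZZ$. By the computation in \cite[Example 4.3]{HTWZ26}, the left
ideal $H^+$ is generated by the elements $c-\eps(c)$ with $c\in C_0$, and
hence by four elements.

The $q$-character map embeds $\Gr(H)$ in a commutative ring of Laurent
polynomials \cite{FR99}, so $H$ has commutative fusion rules. This map
sends classes of modules to polynomials with nonnegative coefficients,
and, with suitable indexing, it sends $[V_n]$ to $Y_n+Y_{n+1}^{-1}$. The
variable $Y_{N+2}$ does not occur in the $q$-character of a tensor product
of copies of $V_{-N},\dots,V_N$. So $V_{N+1}$ is not a composition factor
of such a product, and $C_{-N},\dots,C_N$ do not generate $H$. Therefore
$H$ is not affine. The proof of Theorem~\ref{thm:family} shows where the
chain condition fails: the left ideal $\sum_{n\in\ZZ}H(\chi_{V_n}-2)$ is
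not finitely generated.
\end{example}

\subsection{Related questions}
Commutativity was used to form the Koszul complex and to construct the
function $h$ in Lemma~\ref{lem:harmonic}. By
Corollary~\ref{cor:cases}(1), a counterexample to Question~\ref{que:WZ} in
characteristic zero must have infinitely many simple comodules no two of
which commute. A natural first step towards the general case would be a
noncommutative version of Corollary~\ref{cor:sub}(1).

\begin{question}
Is the character ring of a noetherian Hopf algebra noetherian?
\end{question}

Lemmas~\ref{lem:koszul}, \ref{lem:reciprocity}, \ref{lem:harmonic}
and~\ref{lem:corad} hold over any field. On the other hand, Goodwillie's
theorem requires characteristic zero, and in characteristic $p$ the
characters record the fusion rules only modulo $p$.

\begin{question}
Does Theorem~\ref{thm:main} hold over fields of positive characteristic?
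\end{question}

\begin{thebibliography}{HTWZ26}

\bibitem[Br07]{Br07}
K. A. Brown, \emph{Noetherian Hopf algebras}, Turkish J. Math.
\textbf{31} (2007), suppl., 7--23.

\bibitem[BGi14]{BGi14}
K. A. Brown and P. Gilmartin, \emph{Hopf algebras under finiteness
conditions}, Palest. J. Math. \textbf{3} (2014), 356--365.

\bibitem[CP91]{CP91}
V. Chari and A. Pressley, \emph{Quantum affine algebras}, Comm. Math.
Phys. \textbf{142} (1991), 261--283.

\bibitem[CD60]{CD60}
G. Choquet and J. Deny, \emph{Sur l'\'equation de convolution
$\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris \textbf{250} (1960), 799--801.

\bibitem[FR99]{FR99}
E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations
of quantum affine algebras and deformations of $\mathcal W$-algebras},
Contemp. Math. \textbf{248} (1999), 163--205.

\bibitem[Go13]{Go13}
K. R. Goodearl, \emph{Noetherian Hopf algebras}, Glasg. Math. J.
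\textbf{55A} (2013), 75--87.

\bibitem[GZ17]{GZ17}
K. R. Goodearl and J. J. Zhang, \emph{Non-affine Hopf algebra domains of
Gelfand--Kirillov dimension two}, Glasg. Math. J. \textbf{59} (2017),
563--593.

\bibitem[Gw85]{Gw85}
T. G. Goodwillie, \emph{Cyclic homology, derivations, and the free
loopspace}, Topology \textbf{24} (1985), 187--215.

\bibitem[HI98]{HI98}
F. Hiai and M. Izumi, \emph{Amenability and strong amenability for fusion
algebras with applications to subfactor theory}, Internat. J. Math.
\textbf{9} (1998), 669--722.

\bibitem[HTWZ26]{HTWZ26}
H. Huang, X. Tang, X. Wang and J. J. Zhang, \emph{When are noetherian Hopf
algebras affine?}, preprint (2026), arXiv:2611.41147.

\bibitem[JZ26]{JZ26}
H. Jia and Y. Zhang, \emph{A Noetherian Hopf algebra is affine iff its Hopf
coradical is affine}, preprint (2026), arXiv:2606.01646.

\bibitem[Lo98]{Lo98}
J.-L. Loday, \emph{Cyclic Homology}, 2nd ed., Grundlehren Math. Wiss.
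\textbf{301}, Springer, Berlin, 1998.

\bibitem[Mo75]{Mo75}
R. K. Molnar, \emph{A commutative Noetherian Hopf algebra over a field is
finitely generated}, Proc. Amer. Math. Soc. \textbf{51} (1975), 501--502.

\bibitem[Mo93]{Mo93}
S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS
Regional Conf. Ser. in Math. \textbf{82}, Amer. Math. Soc., Providence,
RI, 1993.

\bibitem[Ra77]{Ra77}
D. E. Radford, \emph{Freeness (projectivity) criteria for Hopf algebras
over Hopf subalgebras}, J. Pure Appl. Algebra \textbf{11} (1977), 15--28.

\bibitem[Sc26]{Sc26}
A. Sciandra, \emph{A noetherian Hopf algebra has bijective antipode},
preprint (2026), arXiv:2610.15473.

\bibitem[WZ03]{WZ03}
Q.-S. Wu and J. J. Zhang, \emph{Noetherian PI Hopf algebras are
Gorenstein}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1043--1066.

\end{thebibliography}

\end{document}
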